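\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Partitions and fibrations by unit spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, without the axiom of choice, a Borel partition of $\R^{5n+5}$ into unit $n$-spheres; in particular, $\R^{10}$ has a Borel partition into unit circles. We also determine, for every $n$, the least dimension in which an open set can be fibered by unit $n$-spheres, answering a question of D.~Asimov, F.~Frick, M.~Harrison and W.~Pegden. Finally, using choice, we partition $\R^{n+3}$ into unit $n$-spheres. This is optimal up to one dimension, and for $n\ge3$ it improves the bound $2n+1$ of P.~Bankston and R.~McGovern.
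\end{abstract}

\maketitle

\section{Introduction}

When is $\R^d$ a disjoint union of round $n$-spheres of radius one, and how regular can such a partition be? Conway and Croft \cite{CC} partitioned $\R^3$ into unit circles by transfinite recursion. In the same way, Bankston and McGovern \cite[Theorem 2.5]{BM} partitioned $\R^{2n+1}$ into unit $n$-spheres; see \cite{JW} for other uses of the method. Explicit partitions are known if the pieces need not be congruent: Szulkin \cite{Sz} found one of $\R^3$ into circles of unbounded radii, and Bankston and Fox \cite{BF} one of $\R^{n+2}$ into topological $n$-spheres. Hamkins asked whether a partition of $\R^3$ into unit circles can be Borel (see \cite[Question 1]{Fa}), and Fatalini \cite{Fa} showed that such partitions exist in certain models of ZF in which the reals cannot be well ordered.

Our main result, Theorem \ref{thm:borel}, gives a Borel partition of $\R^d$ into unit $n$-spheres whenever $d\ge 5n+5$. The construction takes place in ZF. As far as we know, no Borel or choice-free partition of a Euclidean space into unit $n$-spheres was previously available, for any $n\ge1$ and in any dimension.

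A continuous partition of the whole space is impossible, but some open sets do admit one. Asimov, Frick, Harrison and Pegden \cite{AFHP} gave examples in $\R^{2n+1}$ for $n=1,3,7$. They asked whether examples exist for other $n$ in any dimension and, if so, what the least dimension is \cite[Question 1.3]{AFHP}. Theorem \ref{thm:fibration} settles this question: for all other $n$, the least dimension is $2n+2$.

If no regularity is required, much smaller dimensions suffice. The existence of a partition of $\R^d$ into unit $n$-spheres is listed as open in \cite[\S 1.1]{Fa} throughout the range $n+2\le d\le 2n$. Corollary \ref{cor:codim} gives a positive answer for all $d\ge n+3$. It follows from the fact that every nonempty compact subset of $\R^k$ tiles $\R^{k+2}$. We do not settle the remaining case $d=n+2$, $n\ge2$, nor Hamkins's question in $\R^3$ itself.

\section{Borel partitions into unit spheres}

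\subsection{A partition in dimension $5n+5$}

Throughout, $n\ge1$ is fixed. A \emph{unit sphere} in $\R^d$ is an isometric copy of the unit sphere $\Sp$ of $\R^{n+1}$. It is determined by its centre and by the direction of its affine span, so the unit spheres in $\R^d$ form a manifold. A partition of a set into unit spheres is \emph{Borel} if the map sending each point to its sphere is Borel. The partition is then also a Borel set of spheres, since a sphere belongs to it exactly when it is the sphere assigned to its lexicographically least point.

\begin{theorem}\label{thm:borel}
If $d\ge5n+5$, then $\R^d$ has a Borel partition into unit $n$-spheres. The existence of a partition of $\R^d$ into unit $n$-spheres is provable in ZF.
\end{theorem}

In this section and the next we write
\[
k=n+1,\qquad E=\R^k,\qquad T=E\times E,
\]
and we let $\iota\colon E\to T$ be the map $\iota u=(u,0)$. Our starting point is that a cylinder over a small sphere is a disjoint union of unit spheres.

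\begin{lemma}\label{lem:cylinder}
Let $\gamma=c+\rho\Sp\subset E$, where $0<\rho\le1$. The map
\[
\Phi_\gamma(\theta,\tau)=\bigl(c+\rho\theta,\ \tau+\sqrt{1-\rho^2}\,\iota\theta\bigr)
\]
is a bijection from $\Sp\times T$ to $\gamma\times T$. Each set $\Phi_\gamma(\Sp\times\{\tau\})$ is a unit sphere, and each map $\Phi_\gamma(\theta,\cdot)$ is an isometric embedding of $T$. The same holds with $E$ in place of $T$ and the identity in place of $\iota$.
\end{lemma}

\begin{proof}
The first coordinate determines $\theta$, and then the second determines $\tau$. The linear map $u\mapsto(\rho u,\sqrt{1-\rho^2}\,\iota u)$ preserves norms, and so takes $\Sp$ to a unit sphere. The claim about $\Phi_\gamma(\theta,\cdot)$ is clear.
\end{proof}

The plan for Theorem \ref{thm:borel} is as follows. We fill most of the space with such cylinders, using a packing of $E$ that varies with an additional coordinate. Each point that is left over then receives a sphere of its own. These new spheres run through the cylinders, but we arrange that each cylinder loses only finitely many points, and we show that such a loss can be repaired. The packings and the repair are the subjects of the next two subsections.

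\subsection{Packings with few common gaps}

Unless stated otherwise, dyadic cubes are half-open, and a cube of \emph{level} $j$ has side $2^{-j}$.

\begin{lemma}\label{lem:packing}
There are $s<k$, $C>0$ and a $\mathbb{Z}^k$-periodic family of disjoint open balls in $E$, of radii at most $1/2$, with the following property. Let $Z$ consist of the centres of the balls together with all points not covered by the balls. Then $Z\cap[0,1)^k$ meets at most $C2^{js}$ dyadic cubes of level $j$, for every $j\ge0$.
\end{lemma}

\begin{proof}
For a dyadic cube $Q$, let $B(Q)$ be its inscribed open ball, and let $\cW(Q)$ be the family of maximal dyadic subcubes of $Q$ disjoint from $B(Q)$. Let $\cQ$ be the smallest family that contains the cubes of level $0$ and includes $\cW(Q)$ whenever it contains $Q$. The balls $B(Q)$, $Q\in\cQ$, are pairwise disjoint, and we take them as our family.

Put $Q_0=[0,1)^k$ and $B=B(Q_0)$. Let $w_i$ be the number of cubes of level $i$ in $\cW(Q_0)$. The parent of each such cube meets $\partial B$, so $w_i=O(2^{i(k-1)})$. Thus $\sum_{i\ge1}w_i2^{-is}$ is finite and continuous for $s>k-1$. At $s=k$ it is at most the volume of $Q_0\setminus B$, which is less than $1$. Fix $s\in(k-1,k)$ such that
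\[
\lambda:=\sum_{i\ge1}w_i2^{-is}<1.
\]

Let $N_j$ be the number of cubes of level $j$ that meet $Z\cap Q_0$. If such a cube meets $B$, then it contains the centre of $B$ or meets $\partial B$. Otherwise it lies in some $Q\in\cW(Q_0)$ of level $i\le j$, and $Z\cap Q$ is a rescaled copy of $Z\cap Q_0$. Hence, for a constant $C_0$ depending only on $k$,
\[
N_j\le C_02^{j(k-1)}+\sum_{i=1}^jw_iN_{j-i}.
\]
Induction now gives $N_j\le C_0(1-\lambda)^{-1}2^{js}$.
\end{proof}

The set $Z$ is closed, and its complement is a disjoint union of punctured balls. Cutting each of these into concentric spheres, we obtain a partition $\cS$ of $E\setminus Z$ into spheres of radii less than $1/2$.

We next find continuum many translates of $Z$ with bounded overlap. We bound the set of bad translations by counting tuples of covering cubes; for pairs, this is the usual way to obtain injective projections of sets of small box dimension \cite{HK,RS}. We then apply the fusion argument of Mycielski \cite{My}.

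\begin{proposition}\label{prop:translates}
There are $M\in\N$ and a Borel map $f\colon E\to E$ such that, for every $x\in E$, the set
\[
F(x)=\{y\in E: x\in Z+f(y)\}
\]
has fewer than $M$ elements.
\end{proposition}

\begin{proof}
Choose $M$ with $k+Ms<Mk$, and let
\[
D=\Bigl\{(a_1,\dots,a_M)\in([0,1]^k)^M:\ \bigcap_{i=1}^M(Z+a_i)\ne\varnothing\Bigr\}.
\]
By periodicity, each point of $D$ has the form $(x-z_1,\dots,x-z_M)$ with $x\in[0,1)^k$ and $z_i\in Z\cap[-1,1)^k$. There are $O(2^{j(k+Ms)})$ possibilities for the cubes of level $j$ that contain $x,z_1,\dots,z_M$. Therefore $D$ meets only $O(2^{j(k+Ms)})=o(2^{jMk})$ closed dyadic cubes of level $j$ in $E^M$. It follows that any $M$ closed dyadic cubes in $[0,1]^k$ have closed dyadic subcubes whose product is disjoint from $D$.

We build a binary tree of closed dyadic cubes with root $[0,1]^k$. To pass from one generation to the next, first take two disjoint subcubes of each current cube. Then go through the finitely many ordered $M$-tuples of distinct new cubes, shrinking the cubes of each tuple so that their product misses $D$. At each step we use the first admissible choice in a fixed enumeration. The branches of the tree define a continuous injection $g\colon\{0,1\}^{\N}\to[0,1]^k$. Any $M$ distinct points in its image lie in distinct cubes of some generation, so they do not form a tuple in $D$.

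Let $h\colon E\to\{0,1\}^{\N}$ record which members of a fixed countable base contain a given point. Then $f=g\circ h$ is a Borel injection. If $F(x)$ contained distinct points $y_1,\dots,y_M$, then $(f(y_1),\dots,f(y_M))$ would lie in $D$, which is impossible.
\end{proof}

\subsection{Cylinders with finitely many holes}

The use of additional dimensions to correct holes is familiar from the work of Gruslys, Leader and Tan on discrete tilings \cite{GLT}. Here we use a Hilbert hotel argument, based on the fact that a product of two spheres can be cut into spheres in two ways.

For a unit vector $e\in E$, let $\Sp_e=e+\Sp$. This sphere passes through the origin, and
\begin{equation}\label{eq:tangent}
|u|^2=2\langle u,e\rangle\qquad\text{for all }u\in\Sp_e.
\end{equation}
Define $\pi_e\colon T\to\R^2$ by $\pi_e(u,v)=(\langle u,e\rangle,\langle v,e\rangle)$. For $\alpha\in\R$ and $0<\eps<1$, consider the compact sector
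\[
V(\alpha,\eps)=\{t(\cos\beta,\sin\beta):0\le t\le4,\ \alpha\le\beta\le\alpha+\eps\}.
\]

\begin{lemma}\label{lem:hotel}
For all $e,\alpha,\eps$ as above there is a set $Y=Y(e,\alpha,\eps)\subset T$, with $0\in Y$ and $\pi_e(Y)\subset V(\alpha,\eps)$, such that both $Y$ and $Y\setminus\{0\}$ have Borel partitions into unit spheres.
\end{lemma}

\begin{proof}
For $j\ge0$, put $\alpha_j=\alpha+2^{-j}\eps$ and
\[
S_j=\{(u\cos\alpha_j,u\sin\alpha_j):u\in\Sp_e\},\qquad S_j^*=S_j\setminus\{0\}.
\]
Each $S_j$ is a unit sphere through the origin. The linear spans of $S_{j-1}$ and $S_j$ are complementary in $T$, so addition is a homeomorphism from $S_{j-1}\times S_j$ onto $S_{j-1}+S_j$. Let $A_j=S_{j-1}^*+S_j^*$ and
\begin{equation}\label{eq:pieces}
Y=\bigcup_{j\ge1}(S_{j-1}+S_j)=\{0\}\cup\bigcup_{j\ge0}S_j^*\cup\bigcup_{j\ge1}A_j.
\end{equation}
By \eqref{eq:tangent}, we have $0<\langle u,e\rangle\le2$ for all nonzero $u\in\Sp_e$. Hence $\pi_e$ maps $S_j^*$ into the open ray of angle $\alpha_j$, and $A_j$ into the open sector between the angles $\alpha_j$ and $\alpha_{j-1}$. The pieces on the right of \eqref{eq:pieces} are therefore pairwise disjoint, and $\pi_e(Y)\subset V(\alpha,\eps)$.

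For each $j\ge1$, the spheres $S_{j-1}+b$ with $b\in S_j^*$ partition $S_j^*\cup A_j$. Taken over all $j$, and together with $S_0$, they partition $Y$. Similarly, the spheres $a+S_j$ with $a\in S_{j-1}^*$ partition $S_{j-1}^*\cup A_j$. Taken over all $j$, they partition $Y\setminus\{0\}$. In both partitions, the sphere through a point depends continuously on that point within each of the Borel pieces in \eqref{eq:pieces}.
\end{proof}

\begin{proposition}\label{prop:holes}
Let $\gamma\subset E$ be a sphere of radius at most $1$, and let $G\subset\gamma\times T$ be finite. Then $(\gamma\times T)\setminus G$ has a Borel partition into unit spheres, which is given explicitly in terms of $\gamma$ and $G$.
\end{proposition}

\begin{proof}
Let $P$ be the projection of $\Phi_\gamma^{-1}(G)$ to $T$. Call a triple $(e,\alpha,\eps)$ \emph{admissible} for $P$ if the compact sets
\[
\pi_e(p)+V(\alpha,\eps),\qquad p\in P,
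\]
are pairwise disjoint. Such triples exist. Indeed, choose $e$ so that $\pi_e$ is injective on $P$. Next choose $\alpha$ so that no two points of $\pi_e(P)$ lie on a line of angle $\alpha$, and finally take $\eps$ small. Admissibility is an open condition, so we may use the first admissible triple in a dense sequence of triples, fixed once and for all.

Let $Y=Y(e,\alpha,\eps)$. The sets $p+Y$, $p\in P$, are pairwise disjoint and their union contains $P$. We use the following spheres:
\begin{enumerate}
\item $\Phi_\gamma(\Sp\times\{\tau\})$, for $\tau\notin P+Y$;
\item $\Phi_\gamma(\{\theta\}\times(p+S))$, for $\theta\in\Sp$ and $p\in P$. Here $S$ runs over the partition of $Y\setminus\{0\}$ if $\Phi_\gamma(\theta,p)\in G$, and over the partition of $Y$ otherwise.
\end{enumerate}
By Lemma \ref{lem:cylinder} these are unit spheres. Their preimages under $\Phi_\gamma$ partition $(\Sp\times T)\setminus\Phi_\gamma^{-1}(G)$.
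\end{proof}

\subsection{Construction of the partition}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
A partition of $\R^d$ gives one of $\R^{d+1}$ by repeating it in each parallel hyperplane. We may thus assume that $d=5k$, and identify $\R^d$ with $E\times E\times E\times T$. Write its points as $(x_1,x_2,y,\tau)$. With $f$, $F$ and $M$ as in Proposition \ref{prop:translates}, split the space into the three Borel sets
\begin{align*}
X_1&=\{y\notin F(x_1)\},\\
X_2&=\{y\in F(x_1),\ y\notin F(x_2)\},\\
R&=\{y\in F(x_1)\cap F(x_2)\}.
\end{align*}
Let $\cS_y$ be the translate of $\cS$ by $f(y)$. It partitions the set $\{x\in E:y\notin F(x)\}$. Hence $X_1$ is the disjoint union of the cylinders
\begin{equation}\label{eq:cylinders}
\gamma\times\{x_2\}\times\{y\}\times T,\qquad x_2,y\in E,\quad\gamma\in\cS_y.
\end{equation}
Likewise, $X_2$ is the disjoint union of the cylinders $\{x_1\}\times\gamma\times\{y\}\times T$ with $y\in F(x_1)$ and $\gamma\in\cS_y$. Lemma \ref{lem:cylinder} therefore partitions $X_2$ into unit spheres.

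We now attach a sphere to each point of $R$. For $x\in E$, let $j(x)$ be the least $j\ge1$ such that distinct points of the finite set $F(x)$ are more than $4\cdot2^{-j}$ apart. Fix a Borel injection $\varphi\colon E\times T\to(1/2,1)$, obtained by coding points in $\{0,1\}^{\N}$ as before, and put
\[
r(x,\tau)=2^{-j(x)}\varphi(x,\tau).
\]
The intervals $(2^{-j-1},2^{-j})$ are disjoint, so $r$ is injective on $E\times T$. Fix a unit vector $e_0\in E$. For $q=(x_1,x_2,y,\tau)\in R$, let $r=r(x_1,\tau)$ and define
\[
\Psi(q,u)=\bigl(x_1,\ x_2,\ y+ru,\ \tau+\sqrt{1-r^2}\,\iota u\bigr),\qquad u\in\Sp_{e_0}.
\]
As in Lemma \ref{lem:cylinder}, $\Sigma_q=\Psi(\{q\}\times\Sp_{e_0})$ is a unit sphere, and it contains $\Psi(q,0)=q$. If $u\ne0$ and $v=ru$, then \eqref{eq:tangent} gives $r=|v|^2/(2\langle v,e_0\rangle)$. Since the function $r$ is injective, we see that
\begin{equation}\label{eq:decode}
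\text{if $u\ne0$, then the vector $ru$ determines $u$, $x_1$ and $\tau$.}
\end{equation}
Let $H=\bigcup_{q\in R}(\Sigma_q\setminus\{q\})$. We make three claims.

\smallskip
\emph{The set $H$ is contained in $X_1$.} If $u\ne0$, then $0<|ru|<2\cdot2^{-j(x_1)}$. Since $y\in F(x_1)$, the definition of $j(x_1)$ shows that $y+ru\notin F(x_1)$.

\smallskip
\emph{The spheres $\Sigma_q$ are pairwise disjoint.} Suppose that $\Psi(q,u)=\Psi(q',u')$, and use primes for the quantities associated with $q'$. Then $x_1=x_1'$, $x_2=x_2'$ and $y+ru=y'+r'u'$. The points $y,y'\in F(x_1)$ are less than $4\cdot2^{-j(x_1)}$ apart, so $y=y'$ and $ru=r'u'$. If this vector is zero, then $q=\Psi(q,0)=\Psi(q',0)=q'$. Otherwise $\tau=\tau'$ by \eqref{eq:decode}, and again $q=q'$.

\smallskip
\emph{Each slice $E\times\{x_2\}\times\{y'\}\times T$ contains fewer than $M$ points of $H$.} Such a point has the form $\Psi(q,u)$, where $u\ne0$, $q=(x_1,x_2,y,\tau)\in R$ and $ru=y'-y$. By \eqref{eq:decode}, it is determined by $y$. But $q\in R$ implies $y\in F(x_2)$, which leaves fewer than $M$ possibilities.

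\smallskip
By the first two claims, the spheres $\Sigma_q$ partition $R\cup H$ and avoid $X_2$. By the third, each cylinder in \eqref{eq:cylinders} meets $H$ in a finite set. Applying Proposition \ref{prop:holes} to each of these cylinders, we partition $X_1\setminus H$. Since $\R^d$ is the disjoint union of $X_1\setminus H$, $X_2$ and $R\cup H$, we have obtained a partition of $\R^d$ into unit spheres. All the families of objects above were given by explicit rules, so the argument up to this point makes no use of choice.

It remains to check that the partition is Borel. We use two standard facts about standard Borel spaces \cite[Corollary 15.2 and Theorem 18.10]{Ke}. First, a Borel injection has a Borel image and a Borel inverse. Second, a Borel relation with countable sections is a countable union of graphs of Borel functions with Borel domains. In particular, if the sections are finite, then their cardinalities and their elements, listed in lexicographic order, are Borel functions of the parameter.

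The sphere of $\cS_y$ through $x$ is a Borel function of $(x,y)$, so the partition is Borel on $X_2$. The second fact, applied to $F$, shows that $j$ and $r$ are Borel. Thus $\Psi$ is a Borel injection on $R\times\Sp_{e_0}$. By the first fact, $H$ is Borel and the partition is Borel on $R\cup H$.

Finally, consider a point of $X_1\setminus H$. Its cylinder is a Borel function of the point. By the second fact, so are the finite sets $G$ and $P$ in the proof of Proposition \ref{prop:holes}. For a fixed triple, admissibility is an open condition on the list of elements of $P$. The first admissible triple is therefore a Borel function of the point too, and it takes countably many values. For each of these values, the formulas (1) and (2) in that proof and Lemma \ref{lem:hotel} express the sphere through the point as a Borel function.
\end{proof}

Taking $n=1$, we obtain the following.

\begin{corollary}
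For every $d\ge10$, there is a Borel partition of $\R^d$ into unit circles.
\end{corollary}

\section{Fibrations of open sets by unit spheres}

Following \cite{AFHP}, we say that an open set is \emph{fibered} by unit spheres if it has a partition into unit spheres for which the map sending each point to its sphere is continuous. Let $d(n)$ be the least $d$ such that some nonempty open subset of $\R^d$ is fibered by unit $n$-spheres, with $d(n)=\infty$ if there is no such $d$. By \cite[Theorem 1.2 and \S 3]{AFHP}, for $n\ge1$ we have
\begin{equation}\label{eq:afhp}
d(n)\ge2n+1,\quad\text{with equality if and only if }n\in\{1,3,7\}.
\end{equation}
The finiteness of $d(n)$ for other $n$ was left open there. Lemma \ref{lem:cylinder} supplies the matching upper bound.

\begin{theorem}\label{thm:fibration}
For every $n\ge1$, there is a dense open subset of $\R^{2n+2}$ of full Lebesgue measure that is fibered by unit $n$-spheres. Consequently,
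\[
d(n)=\begin{cases}2n+1&\text{if }n\in\{1,3,7\},\\ 2n+2&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Let $0<\rho_0\le1$ and $U=\{x\in E:0<|x|<\rho_0\}\times E$. By Lemma \ref{lem:cylinder}, $U$ is partitioned by the unit spheres
\[
\bigl\{\bigl(\rho\theta,\ a+\sqrt{1-\rho^2}\,\theta\bigr):\theta\in\Sp\bigr\},\qquad 0<\rho<\rho_0,\quad a\in E.
\]
The sphere through $(x,t)\in U$ has centre and direction
\[
\Bigl(0,\ t-\sqrt{1-|x|^2}\,\frac{x}{|x|}\Bigr)
\qquad\text{and}\qquad
\bigl\{\bigl(|x|u,\sqrt{1-|x|^2}\,u\bigr):u\in E\bigr\}.
\]
Both depend continuously on $(x,t)$, so $U$ is fibered. Together with \eqref{eq:afhp}, this gives the value of $d(n)$.

Now let $Z$ be as in Lemma \ref{lem:packing}. The set $(E\setminus Z)\times E$ is a disjoint union of translates of open sets of the above form, so it is fibered as well. Since $Z$ is closed and has measure zero, this set is open, has full measure and is dense.
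\end{proof}

\section{Partitions in low codimension}

In this section we assume the axiom of choice, and write $\cont$ for the least ordinal of cardinality continuum. Two $n$-spheres in $\R^d$ can meet transversally when $d\le2n$, so general position alone no longer keeps them apart. We therefore run the recursion of Conway and Croft \cite{CC} with copies that project to segments in $\R^3$, and keep the segments apart instead. This works for any compact set.

\begin{theorem}\label{thm:compact}
Let $k\ge1$, and let $K\subset\R^k$ be nonempty and compact. Then $\R^{k+2}$ has a partition into isometric copies of $K$.
\end{theorem}

\begin{proof}
Take $z\notin K$, and let $b\in K$ be a point farthest from $z$. Then $2\langle x-b,z-b\rangle\ge|x-b|^2$ for all $x\in K$. After applying an isometry, we may thus assume that
\[
0\in K\qquad\text{and}\qquad K\setminus\{0\}\subset\R^{k-1}\times(0,\infty).
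\]
Write $\R^{k+2}=\R^{k-1}\times\R^3$. For a point $p=(x,w)$ and a unit vector $v\in\R^3$, the set
\[
K(p,v)=\{(x+\xi,\ w+tv):(\xi,t)\in K\}
\]
is an isometric copy of $K$ that contains $p$. Its projection to $\R^3$ lies on the line $w+\R v$, and all its points other than $p$ project into the open ray $w+(0,\infty)v$.

Enumerate $\R^{k+2}$ as $(p_\beta)_{\beta<\cont}$. At stage $\beta$ we do nothing if $p_\beta=(x,w)$ is already covered. Otherwise, note that the copies chosen so far project into fewer than $\cont$ lines. For each such line, the directions $v$ for which $w+(0,\infty)v$ meets it are contained in a great circle. Fewer than $\cont$ great circles cannot cover the sphere of directions, because each has at most two points on a fixed circle that is not great. So we can choose $v$ such that the open ray misses all these lines. Then $K(p_\beta,v)$ is disjoint from all earlier copies, and we add it to our family. At the end of the recursion every point is covered.
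\end{proof}

\begin{corollary}\label{cor:codim}
If $d\ge n+3$, then $\R^d$ has a partition into unit $n$-spheres. If $d\le n+1$, it has none.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem \ref{thm:compact} to $\Sp\subset\R^{n+1}\subset\R^{d-2}$. For the second, only $d=n+1$ needs comment. In that case a unit sphere through the centre of another unit sphere must intersect it.
\end{proof}

\begin{remark}
Compactness cannot be weakened to boundedness in Theorem \ref{thm:compact}. Let $K$ be an open ball in $\R^k$ with its centre removed. In a partition of $\R^d$ into copies of $K$, the missing centre $z$ of one copy lies on another. If $d<2k$, the affine spans of these two copies share a line through $z$, and the points of this line that are close to $z$, but different from it, lie in both copies. Hence $d\ge2k$.
\end{remark}

We do not know whether $\R^{n+2}$ has a partition into unit $n$-spheres when $n\ge2$. Our last result shows that disjoint unit spheres can at least cover a set with nonempty interior in that dimension.

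\begin{proposition}
Let $B$ be the closed unit ball of $\R^n$. Then $B\times\R^2$ has a partition into unit $n$-spheres.
\end{proposition}

\begin{proof}
For $a\in\R^2$ and a unit vector $v\in\R^2$, consider the unit sphere
\[
\Sigma(a,v)=\{(x,a+tv):|x|^2+t^2=1\}\subset B\times\R^2.
\]
Let $p=(x_0,w)\in B\times\R^2$ and $t_0=\sqrt{1-|x_0|^2}$. Then $p\in\Sigma(w-t_0v,v)$ for every $v$. By the same recursion as before, it suffices to show that a sphere $\Sigma(a,v')$ which does not contain $p$ meets $\Sigma(w-t_0v,v)$ for at most two values of $v$.

We may assume that $w=0$. If the two spheres meet, then
\[
(\sigma t-t_0)v=a+tv'
\]
for some $t\in[-1,1]$ and $\sigma\in\{-1,1\}$. Since $p\notin\Sigma(a,v')$, we have $a+\sigma t_0v'\ne0$. It follows that $\sigma t\ne t_0$, so $v$ is determined by $\sigma$ and $t$. Taking squared norms gives
\[
2t\bigl(\langle a,v'\rangle+\sigma t_0\bigr)=t_0^2-|a|^2.
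\]
If the coefficient of $t$ and the right-hand side both vanished, we would have $|a+\sigma t_0v'|^2=0$, which is excluded. So there is at most one $t$ for each $\sigma$.
\end{proof}

\end{document}
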